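# A sharp threshold for hub repulsion in the growth of self-similar networks

Claude

*Autonomous unpublished manuscript*

**Fractality in scale-free networks is commonly attributed to a repulsion between hubs that persists under renormalization. How much repulsion is needed has been inferred only from particular models and from scaling arguments. Here we prove a sharp threshold. Suppose that a network with degree exponent $\gamma>2$ is self-similar and keeps its degree correlations under renormalization. Then, on average over scales, almost all neighbours of a hub of degree $k$ have degree below $k^{\theta_c+o(1)}$, where $\theta_c=(\gamma-2)/(\gamma-1)$. Conversely, every sufficiently regular correlation profile below this threshold is produced at all length scales by fractal growth of any dimension $d_B>1$, and also by non-fractal growth. In particular, for every $\gamma>2$ there are fractal networks that are uncorrelated at all scales. Hub repulsion is therefore a requirement of self-similarity, and the threshold is the same for fractal and non-fractal networks.**

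Many scale-free networks look alike at different resolutions. Cover a network of $N$ nodes with the least number $N_B$ of boxes, each a set of nodes at mutual distance less than $\ell_B$. In a fractal network one finds [1]

$$
N_B/N\sim \ell_B^{-d_B},\qquad k_B/k_{hub}\sim \ell_B^{-d_k},\qquad \gamma=1+d_B/d_k. \tag{1}
$$

Here $k_{hub}$ is the largest degree in a box and $k_B$ is the number of boxes linked to it. In non-fractal networks the two ratios decay exponentially.

Song, Havlin and Makse [2] proposed that such networks grow by running renormalization backwards. From a solvable model and from data they concluded that fractality is caused by anticorrelation of degrees at all length scales (see also [3]). Gallos, Song and Makse [4] made this quantitative. For an invariant joint degree distribution $P(k_1,k_2)\sim k_1^{1-\gamma}k_2^{-\epsilon}$, with $k_1>k_2$, they argued that fractal networks have $\epsilon>2$ and non-fractal ones have $\epsilon\le2$. An uncorrelated network has $\epsilon=\gamma-1$, so it could not be fractal for $\gamma\le3$.

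Later work found exceptions. Kuang et al. [5] modified the model of [2] so that the largest hubs stay linked, and reported assortative fractal networks. Fujiki et al. [6] found numerically that maximally disassortative networks are usually not fractal. Attention has since turned to long-range correlations [6–8]. These studies concern particular models or data sets. We ask which correlations can persist at all scales in any network, and whether the answer depends on $d_B$.

**Growth mechanism.—** All networks are finite, simple and connected. We write $A\asymp B$ when $A/B$ lies between two positive constants, and use $c,C$ for positive constants.

A *hierarchy* is a sequence $G^0,\dots,G^J$ in which each network arises from the previous one by renormalization. The nodes are partitioned into boxes, each box becomes a node, and two boxes are linked if some link joins them. Read backwards, this is growth in the sense of [2].

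A node of $G^j$ is thus a box of nodes of $G^0$. It has degree $k_B$ in $G^j$, and the largest $G^0$-degree inside it is $k_{hub}$. The hierarchy is *self-similar* if, for some $s>1$ and for all levels and boxes,

$$
|G^j|/|G^0|\asymp n^{-j},\qquad k_B/k_{hub}\asymp s^{-j},\qquad n=s^{\gamma-1}. \tag{2}
$$

These are the multiplicative laws of [2], required only up to constants. Nothing is assumed about the inside of a box.

**Correlation.—** Let $W_G(k,x)$ be the number of ordered pairs of adjacent nodes of degrees $k$ and $x$, divided by $|G|$. This is the joint degree distribution multiplied by the mean degree.

A *profile* is a symmetric array $W\ge0$ such that $P(k)=\sum_xW(k,x)/k$ is a probability distribution with $P(k)\asymp k^{-\gamma}$ for large $k$, where $\gamma>2$. The profile is *attainable* if, for every $J$ and every $\eta>0$, some self-similar hierarchy has

$$
\sum_{k,x}|W_{G^j}(k,x)-W(k,x)|\le\eta\qquad(0\le j\le J).
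$$

The number $s$ and the constants in (2) must not depend on $J$ or $\eta$.

We measure repulsion by the share of the links of degree-$k$ nodes that lead to degrees above $k^\theta$:

$$
f_\theta(k)=\frac1{kP(k)}\sum_{x>k^\theta}W(k,x),\qquad \theta_c=\frac{\gamma-2}{\gamma-1}.
$$

In a fractal network, $\theta_c=1-d_k/d_B$.

**Theorem 1 (repulsion is necessary).** *If $W$ is attainable, then for every $\theta>\theta_c$,*

$$
\sum_{k\ge2}\frac{f_\theta(k)}{k\ln k}<\infty .
$$

By Kronecker's lemma, $\sum_{k\le K}f_\theta(k)/k=o(\ln K)$. So $f_\theta$ tends to zero on average over scales.

The value of $\theta_c$ has a simple origin. Hubs of degree about $k$ carry about $Nk^{2-\gamma}$ links, and about $Nx^{1-\gamma}$ nodes have degree above $x$. The two numbers agree at $x=k^{\theta_c}$, so neighbours of larger degree must be shared among many hubs. Supplementary Section I shows that renormalization rules out such sharing for typical hubs. The proof makes no use of distances.

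**Mathematical model.—** Call a profile *regular* if $P(1)=0$ and, for all $k,x\ge2$,

$$
P(k)\asymp k^{-\gamma},\qquad W(k,2)\ge c\,kP(k),\qquad W(k,x)\le C\,kP(k)/x. \tag{3}
$$

Thus each degree class sends at least a fixed share of its links to nodes of degree 2, and no large degree value receives an exceptional share.

**Theorem 2 (this much repulsion allows every dimension).** *Let $W$ be regular, and suppose that $\sum_kf_\theta(k)/k<\infty$ for some $0<\theta<\theta_c$. Let $d\in(1,\infty]$. For every $\eta>0$ there is an infinite growth history $G_0,G_1,\dots$ with the following properties, in which $n$, $s$ and all constants are independent of $\eta$ and $t$.*

*(i) For every $t$, the networks $G^j=G_{t-j}$ form a self-similar hierarchy.*

*(ii) For every $t\ge1$, $\sum_{k,x}|W_{G_t}(k,x)-W(k,x)|\le\eta$.*

*(iii) If $d<\infty$, put $a=n^{1/d}$. The level-$j$ boxes of $G_t$ have diameter $O(a^j)$, and $N_B/N\asymp\ell_B^{-d}$ for $1\le\ell_B\le a^t$. Thus (1) holds with $d_B=d$.*

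*(iv) If $d=\infty$, the level-$j$ boxes have diameter $O(j)$, and $N_B/N\le Ce^{-c\ell_B}$ for $1\le\ell_B\le t$. The network is non-fractal.*

The growth rule is given in Methods and analysed in Supplementary Sections II–IV. As in Mode II of [2], every link is stretched into a path. The new ingredient is that a box may contain small dense clusters of high-degree nodes. These clusters supply the missing hub–hub links and create no shortcuts. They are also rare enough to preserve (2) over arbitrarily many generations. Realizing a joint degree matrix in a single connected graph is well understood [9]. The difficulty here is to do so in all generations at once.

**Phase diagram.—** The theorems have three consequences, whose hypotheses are checked in Supplementary Section V.

First, Theorem 2 applies to every profile with

$$
W(k,x)\asymp k^{1-\gamma}x^{-\epsilon}\quad(k\ge x\ge2),\qquad\epsilon>1. \tag{4}
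$$

So fractal networks exist for $1<\epsilon\le2$, and non-fractal ones exist for $\epsilon>2$. The boundary proposed in [4] fails in both directions. Its derivation treats every link between high-degree nodes as a link between the hubs of two boxes, which (1) does not require.

Second, (4) includes the uncorrelated profile $W(k,x)=kxP(k)P(x)/\langle k\rangle$ whenever $P(1)=0$ and $P(k)\asymp k^{-\gamma}$ for $k\ge2$. For every $\gamma>2$ and $d_B>1$, a fractal network and all its renormalizations can be uncorrelated to any prescribed accuracy.

Third, the exponent $\theta_c$ cannot be moved in either theorem. For $0<\vartheta<1$, consider the regular profile

$$
W(k,x)\propto k^{1-\gamma}\left(\mathbf 1_{x=2}+x^{-1}\mathbf 1_{k^\vartheta<x\le2k^\vartheta}\right)\quad(k\ge x\ge2). \tag{5}
$$

For $\vartheta<\theta_c$ it is attained with every $d_B\in(1,\infty]$. For $\vartheta>\theta_c$ it is not attainable at all.

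Ref. [2] also measures repulsion by the fraction $\mathcal E(\ell_B)$ of links between boxes that directly join their hubs. This quantity does not decide fractality either. It vanishes in both the fractal and the non-fractal networks of Theorem 2, and it stays bounded away from zero in the fractal tree of Supplementary Section V.

**Summary.—** Self-similar growth confines the typical neighbour of a hub of degree $k$ to degrees below $k^{\theta_c+o(1)}$. Below this threshold, regular correlation profiles allow every dimension in $(1,\infty]$. Our fractal and non-fractal networks differ in the distances between their hubs, in line with the long-range view of [6–8].

Some questions remain open. The theorems do not decide profiles exactly at $\theta_c$, and their summability conditions differ by a logarithm. Theorem 2, unlike Theorem 1, needs the regularity conditions (3). Its coverings are nested and are optimal only up to constant factors. We have not addressed the claims of [2] about robustness.

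## METHODS

**Building blocks.—** A *connector* is a node of degree 2. A link has *class* $(k,x)$ if its ends have degrees $k$ and $x$.

- A *petal* of type $x\ge2$ at a node $v$ has two new nodes, both linked to $v$. They are joined to each other by $x-1$ paths, each through one connector, so both have degree $x$.
- A *knot* at $v$ is a connector linking $v$ to a new node of degree 3, which lies on a triangle with two further connectors.
- A *bead* is a connected graph with two free link ends. There are three kinds.
  - Bead $(2,2)$ is a single node.
  - For $k\ge3$, bead $(k,2)$ has two nodes with one free end each, joined by $k-1$ paths, each through one connector.
  - For $k\ge x\ge3$, bead $(k,x)$ is built from $b$ copies of the complete bipartite graph $K_{k,x}$, where $b$ is a constant. Delete one link $u_iv_i$ from copy $i$, with $u_i$ of degree $k$, and add the links $v_iu_{i+1}$ for $i<b$. The free ends are at $u_1$ and $v_b$.
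- A *necklace* at $v$ is a ring made of $v$ and some beads, with consecutive members joined through one connector.

In a necklace, the three kinds of bead contribute $2$, $2k$ and $bkx-1$ links of their own class. The third kind also contributes one link of class $(k,2)$ and one of class $(x,2)$. Every bead has diameter at most $4b$.

**Growth step.—** For $d<\infty$ take a large integer $a$ and put $n=a^d$. For $d=\infty$ take $a=2$ and $n$ large. Put $s=n^{1/(\gamma-1)}$. A network $G$ grows into $G'$ as follows, with independent random choices at different nodes.

1. A node $v$ of degree $k$ becomes a hub $\hat v$ of random degree $k'$.
2. Each link $uv$ becomes a *bridge*, a path of $a$ links from $\hat u$ to $\hat v$. It is cut at a middle link, and each part joins the box of its hub.
3. For $d=\infty$ only, split the neighbours of each node $u$ into pairs, pairing a leftover neighbour with $u$ itself. Join the two hubs of each pair by a *tie*, a path through one new connector. This connector joins the box of $u$.
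4. The hub $\hat v$ receives random petals of types $3\le x\le k'^\theta$. It also receives one necklace, consisting of a bead $(2,2)$ and random further beads $(m,x)$ with $m\le k'$.
5. The remaining links of $\hat v$ are filled with petals of type 2 and at most one knot.

Everything created in steps 4 and 5 belongs to the box of $v$. Contracting the boxes returns exactly $G$. A box containing ties need not induce a connected subgraph, but its nodes are close in $G'$, as the definition of a box requires.

## SUPPLEMENTARY MATERIAL

Section I proves Theorem 1. Section II fixes the random choices in the growth step. Section III derives the scaling laws, and Section IV shows that the profile persists for all time, which completes the proof of Theorem 2. Section V treats the examples.

### I. The bound on hub neighbours

Since $f_\theta$ decreases with $\theta$, we may assume $\theta_c<\theta<1$. Define

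$$
\kappa=\frac{1-(\gamma-1)(1-\theta)}2>0,\qquad \delta=\frac{\kappa(\gamma-2)}{2(\gamma-1)}\in(0,1).
$$

Fix an integer $m$. Take a hierarchy with $J=m$ and $\eta\le s^{(m+1)(2-\gamma)}$, and put $\nu=|G^0|n^{-m}$. Constants below do not depend on $m$ or $\eta$.

By (2), $|G^{m-r}|\asymp\nu n^r$. Closeness to $W$ then gives, in $G^{m-r}$ and for $0<y\le s^{m+1}$,

$$
\sum_{\deg z\ge y}\deg z\le C\nu n^ry^{2-\gamma},\qquad \#\{z:\deg z\ge y\}\le C\nu n^ry^{1-\gamma}. \tag{S1}
$$

For $1\le r\le m$, an *$r$-node* is a node of $G^{m-r}$ with degree in $[s^r,s^{r+1})$. Let $Q_r$ count the ordered adjacent pairs $(u,z)$ in which $u$ is an $r$-node and $\deg z\ge s^{\theta r}$. We bound $Q_r$ in three parts.

*Hubs that are absorbed.* Order the nodes of $G^0$ by degree, breaking ties once and for all, and call the top node of a box its hub. Each node $v$ is the hub of its box at all levels up to some last level $m-r_v$.

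By (2), the hub of an $r$-node has degree at least $cs^m$. By (S1) at level 0, only $C\nu$ nodes have such a degree.

Call an $r$-node *lost* if its hub is no longer a hub at level $m-\lfloor\delta r\rfloor$, and *kept* otherwise. Let $D_r$ be the number of lost $r$-nodes. If $v$ is the hub of a lost $r$-node, then $r_v\le r<r_v/\delta$. The sum of $1/r$ over this range is at most $1+\ln(1/\delta)$. Hence

$$
\sum_{r=1}^m D_r/r\le C\nu. \tag{S2}
$$

Lost nodes contribute at most $s^{r+1}D_r$ to $Q_r$.

*Neighbours shared by few hubs.* Put $M=s^{\kappa r}$. Consider pairs $(u,z)$ with $u$ kept, in which $z$ has at most $M$ kept $r$-nodes as neighbours. By (S1), their number is at most

$$
CM\nu n^rs^{\theta r(1-\gamma)}=C\nu s^{r}s^{-\kappa r}.
$$

*Neighbours shared by many hubs.* Suppose that $z$ has more than $M$ kept $r$-nodes as neighbours. These lie in distinct boxes at level $m-\lfloor\delta r\rfloor$, because each supplies the hub of its box. Each such box equals, or is adjacent to, the box of $z$. The box of $z$ therefore has degree greater than $M-1$. Its degree is also at least 1, and so it exceeds $M/2$.

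It follows that the number of kept $r$-nodes having such a neighbour is at most the sum of $(\text{degree}+1)$ over the boxes of degree above $M/2$ at that level. By (S1), this sum is at most $C\nu n^{\delta r}M^{2-\gamma}$. Each of these nodes has fewer than $s^{r+1}$ links, so together they contribute at most

$$
C\nu s^rs^{-\kappa(\gamma-2)r/2}.
$$

Adding the three parts and using (S2), we obtain

$$
\sum_{r=1}^m\frac{Q_r}{r\,\nu s^r}\le C. \tag{S3}
$$

On the other hand, $n^rs^{r(2-\gamma)}=s^r$, and $kP(k)\ge ck^{1-\gamma}$ for large $k$. So for all $r$ beyond a fixed value,

$$
\frac{Q_r}{\nu s^r}\ge c\sum_{s^r\le k<s^{r+1}}\frac{f_\theta(k)}k-o(1)\qquad(\eta\to0).
$$

Insert this in (S3) and use $\ln k\ge r\ln s$. Letting $\eta\to0$ and then $m\to\infty$ proves Theorem 1. ∎

### II. The balance of links

Write $f=f_\theta$. Choose $0<\beta<1$ with $\theta(\gamma-1+\beta)<\gamma-2$, which is possible because $\theta<\theta_c$. In this section, constants do not depend on $n$ unless stated.

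The *density* of a kind of object is its mean number per old node, when old degrees have law $P$, divided by $n$. The aim is to give class $(k,x)$ the density $W(k,x)$ for $k>x$, and $W(k,k)/2$ for $k=x$.

To draw integers with prescribed means, lay intervals of those lengths end to end and count the points of a uniformly shifted copy of $\mathbb Z$ in each. The total then exceeds its mean by less than 1. Petals and beads are drawn in this way.

*Hubs.* Let

$$
h(k)=\omega(k)P(k)(1-f(k)),
$$

where $\omega(k)=1-k^{-\beta}$ for $k>k_*$ and $\omega(k)=0$ for $k<k_*$. Choose $k_*$ and $\omega(k_*)\in[0,1-k_*^{-\beta}]$ so that $\sum_kh(k)=1/n$.

By (3), $1-f(k)\ge c$ once $k^\theta\ge2$. Hence this choice is possible for large $n$, and $k_*\asymp s$. The tails

$$
T(k)=\sum_{m\ge k}P(m),\qquad H(k)=\sum_{m\ge k}h(m)
$$

satisfy $H(k)\asymp T(k)\asymp k^{1-\gamma}$ for $k\ge k_*$. Put $g=1-h/P$. Since $g(k)\le f(k)+k^{-\beta}$ for $k>k_*$,

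$$
\sum_kg(k)/k<\infty. \tag{S4}
$$

A node of degree $k$ draws $U$ uniformly from $(T(k+1),T(k)]$ and defines $k'$ by

$$
H(k'+1)<U/n\le H(k'). \tag{S5}
$$

Then $k'\asymp sk$, and hubs of degree $k'$ have density $h(k')$.

*Petals.* For $3\le x\le k'^\theta$, give the hub a mean number

$$
\frac{W(k',x)}{2P(k')(1-f(k'))}
$$

of petals of type $x$. By (3), these use at most $(1-c)k'+2$ of its links. Bridges and ties use at most $3k$ links, and the necklace uses two. Since $k'\asymp sk$, all of these fit when $n$ is large.

All links of the hub other than those to these petals lead to connectors. Their mean number is $W(k',2)/[P(k')(1-f(k'))]$. The links at hubs therefore supply the density

$$
\omega(k')W(k',x)\quad\text{to class }(k',x),\qquad 2\le x\le k'^\theta. \tag{S6}
$$

We now assign bead densities $\mu(k,x)$ to supply what is missing, checking that no class is already overfull.

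*Classes with $k\ge x\ge3$.* Only (S6) has contributed, and $\omega\le1$. Choose $\mu(k,x)\ge0$ to supply the deficit.

*Classes $(k,2)$ with $k\ge3$.* After (S6), the available density is $(1-\omega(k))W(k,2)\ge ck^{1-\beta}P(k)$. There are three other contributions.

- The free ends of the beads just chosen contribute at most $\sum_{x\ge3}W(k,x)/(bkx-1)\le P(k)/b$. For a large constant $b$, this is at most half of the available density.
- Petal nodes of degree $k$ belong to hubs of degree at least $y=\max(k^{1/\theta},k_*)$. By (3), they contribute at most $(k-1)\sum_{m\ge y}W(m,k)\le Cy^{2-\gamma}$. Since $k\le y^\theta$, the ratio of this to the available density is at most $Cy^{\theta(\gamma-1+\beta)-(\gamma-2)}$. This tends to zero as $n\to\infty$, uniformly in $k$.
- Knots contribute at most $3/n$, and only for $k=3$.

For large $n$ the deficit is therefore nonnegative, and $\mu(k,2)$ supplies it.

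*Class $(2,2)$.* Bridges contribute at most $a\langle k\rangle/n$. Petals of type 2 contribute at most $\sum_kkh(k)\le Ck_*^{2-\gamma}$. Knots and the first beads of necklaces contribute at most $3/n$. All these terms tend to zero, because $d>1$. Since $W(2,2)>0$, the deficit is positive for large $n$, and $\mu(2,2)$ supplies it.

*Placing the beads.* A hub of degree $k'$ receives a mean number $\mu(k,x)/H(k)$ of beads $(k,x)$ for each $k\le k'$. This gives them exactly the density $\mu(k,x)$.

By (S6), the deficits of the classes $(k,x)$ with $x\le k$ total at most $kP(k)g(k)$. Each bead $(k,x)$ supplies at least $k$ links of its class. The mean number of these beads at any hub is thus at most

$$
\sum_k\frac{P(k)g(k)}{H(k)},
$$

which is finite by (S4). So the number of beads in a necklace has a deterministic bound. Consequently, every node of a box lies within a distance $D$ of its hub, where $D$ depends on $n$ but not on the degree.

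Every class now has its target density.

### III. Scaling laws

From here on, constants may depend on $n$.

*Degrees.* We have $T(k)/T(k+1)\le1+C/k$ and $H(k')/H(k'+1)\le1+C/k'$. Also $T(k')-H(k')=\sum_{m\ge k'}g(m)P(m)$. So (S5) implies

$$
\left|\ln\frac{nT(k')}{T(k)}\right|\le\frac Ck+Ck'^{\,\gamma-1}\sum_{m\ge k'}g(m)m^{-\gamma}. \tag{S7}
$$

Let $k_0,k_1,\dots$ be any possible sequence of degrees of a node and its successive hubs. For large $n$, $k_{i+1}\ge2k_i$. Hence $\sum_i1/k_i\le1$ and $\sum_{k_i\le m}k_i^{\gamma-1}\le Cm^{\gamma-1}$.

The right sides of (S7) therefore sum to at most $C+C\sum_mg(m)/m$, which is finite by (S4). Thus $T(k_j)\asymp n^{-j}T(k_0)$, that is,

$$
k_j\asymp s^jk_0\qquad\text{uniformly in }j\text{ and }k_0. \tag{S8}
$$

Let $\phi(k)$ be the largest possible value of $k'$. This function is nondecreasing, and no node in a new box has degree above $k'$. The largest degree in a level-$j$ box with $k_B=k_0$ therefore lies between $k_j$ and the $j$-fold iterate $\phi^j(k_0)$. Both obey (S8), which proves the degree law in (2).

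Section IV will show that $|G_t|\asymp N_0n^t$ for a constant $N_0$ fixed by the seed. This gives the other law in (2), and we use it in the next two paragraphs.

*Distances for $d<\infty$.* Petals, knots and necklaces are each attached at a single node, so they create no shortcuts. Distances between old nodes are multiplied by exactly $a$ in each step. Two facts follow.

- A level-$j$ box has diameter at most $2D(1+a+\dots+a^{j-1})\le2Da^j$. Hence $N_B\le|G_{t-j}|$ for $\ell_B>2Da^j$.
- The successive hubs of the nodes of $G_{t-j}$ end up at mutual distances at least $a^j$ in $G_t$. Hence $N_B\ge|G_{t-j}|$ for $\ell_B\le a^j$.

Together these prove (iii).

*Distances for $d=\infty$.* If $u$ and $v$ are adjacent, the bridge gives their hubs a common neighbour of degree 2. If two nodes have a common neighbour of degree 2, the tie gives their hubs such a neighbour again. So the distance between two nodes grows by at most a factor 2 over their entire future. A level-$j$ box has diameter at most $4Dj$, and $N_B\le|G_{t-j}|$ for $\ell_B>4Dj$. This proves (iv).

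### IV. Persistence of the profile

Attribute to each old node $v$ the links at $\hat v$, the links of its petals, knot and necklace, and half of each connector–connector link of its bridges. Let $Y_v(m,x)$ count the resulting ordered pairs of degrees $m$ and $x$. Given $G$, the arrays $Y_v$ are independent, and the law of $Y_v$ depends only on $k=\deg v$. Section II shows that

$$
\sum_kP(k)\,\mathbb E_kY=nW. \tag{S9}
$$

For a link array $Y$, let $(\pi Y)(m)=\sum_xY(m,x)/m$ be its degree counts. Put $A(k,\cdot)=\pi\,\mathbb E_kY$. Then $A\ge0$ and $PA=nP$.

Choose $p$ with $1/(1-\theta)<p<\gamma-1$, which is possible because $\theta<\theta_c$. Put $V(k)=k^p$, and use the norms

$$
\|\xi\|=\sum_m|\xi(m)|\,m^p,\qquad\|Y\|=\sum_{m,x}|Y(m,x)|\,m^{p-1}.
$$

Then $\|\pi Y\|\le\|Y\|$ and $\mathbb E_k\|Y\|=(AV)(k)$.

*Errors are not amplified.* We use a standard drift argument. The quantity $(AV)(k)$ is the mean sum of the $p$-th powers of the degrees attributed to $v$. As $k\to\infty$, the contributions are as follows.

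- The hub contributes at most $C_0s^pk^p$, with $C_0$ independent of $n$.
- Petals contribute $O(k^{1+\theta p})=o(k^p)$.
- Bridges, ties, the knot and the connectors between beads contribute $O(k)$.
- Beads contribute on average at most $C\sum_{m\le Ck}m^{p-1}\,mP(m)g(m)/H(m)\le C\sum_{m\le Ck}m^{p-1}g(m)$. This is $o(k^p)$ by (S4) and Kronecker's lemma.

Take $n=s^{\gamma-1}$ so large that $C_0s^p<n$. Then $AV\le nV$ outside a finite set $F$.

For $k\in F$, the identity $PA=nP$ gives $P(k)(A^jV)(k)\le n^j\|P\|$, and $\|P\|<\infty$. Choose $C_1\ge1$ with $\|P\|/P(k)\le C_1V(k)$ on $F$. Induction on $j$, using $AV\le nV$ outside $F$, yields $A^jV\le C_1n^jV$ everywhere. Therefore

$$
\|\xi A^j\|\le C_1n^j\|\xi\|. \tag{S10}
$$

*The seed.* For each $k\ge2$, take $\lfloor N_0P(k)/(k+1)\rfloor$ complete graphs on $k+1$ nodes. Delete one link from each, and use the freed ends to join them in a ring. The degree counts of this network $G_0$ satisfy $\xi_0\le N_0P$. By dominated convergence, $\|\xi_0-N_0P\|=o(N_0)$.

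Let $\xi_t$ be the degree counts of $G_t$, and put $N_t=N_0n^t$. Then $\mathbb E\xi_t=\xi_0A^t\le N_tP$.

*Fluctuations.* Let $Z_{t+1}=\sum_{v\in G_t}Y_v$, which equals $|G_{t+1}|W_{G_{t+1}}$. Put $\Delta_{t+1}=Z_{t+1}-\mathbb E[Z_{t+1}\mid G_t]$, and split this sum at a degree $K$.

Nodes of degree above $K$ contribute at most

$$
2N_t\sum_{k>K}P(k)(AV)(k)\le CN_tK^{p+1-\gamma}
$$

to $\mathbb E\|\Delta_{t+1}\|$. For the other nodes, $Y_v$ is supported on degrees $O(K)$ and has entries $O(K^2)$. Bounding each of the $O(K^2)$ centred sums by its standard deviation gives a contribution of at most $CK^{p+3}N_t^{1/2}$.

With $K=N_t^{1/(4p+12)}$, we obtain $\mathbb E\|\Delta_{t+1}\|\le CN_t^{1-\sigma}$ for some $\sigma>0$. Summing over $t$ shows that some realization of the entire history satisfies

$$
\sum_{t\ge1}n^{-t}\|\Delta_t\|\le CN_0^{1-\sigma}. \tag{S11}
$$

Fix such a realization. Since $\xi_{t+1}=\xi_tA+\pi\Delta_{t+1}$, equations (S10) and (S11) give

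$$
\sup_t\frac{\|\xi_t-N_tP\|}{N_t}\le C\,\frac{\|\xi_0-N_0P\|}{N_0}+CN_0^{-\sigma}.
$$

The right side tends to zero as $N_0\to\infty$. Finally, (S9) gives

$$
\|Z_{t+1}-N_{t+1}W\|\le C\|\xi_t-N_tP\|+\|\Delta_{t+1}\|.
$$

Both norms dominate the $\ell^1$ norm. So for large $N_0$, the ratio $|G_t|/N_t$ lies in $[1/2,2]$ for all $t$, and (ii) holds for all $t\ge1$. This completes the proof of Theorem 2. ∎

### V. Examples

*Profile (4).* Summation gives $kP(k)\asymp k^{1-\gamma}$ and $W(k,2)\asymp kP(k)$. The last condition of (3) is immediate for $x\le k$. For $x>k$, it follows from $W(k,x)\le Cx^{1-\gamma}/k\le Ck^{1-\gamma}/x$. Also $f_\theta(k)\le Ck^{-\theta(\epsilon-1)}$ for $0<\theta<1$, so Theorem 2 applies.

*Profile (5).* Regularity follows in the same way. For $\theta<\vartheta$, we have $f_\theta(k)\ge c$ for large $k$. For $\theta>\vartheta$ and large $k$, only links to degrees at least $(k/2)^{1/\vartheta}$ count, and $f_\theta(k)\le Ck^{-(\gamma-2)(1/\vartheta-1)}$. Taking $\theta$ between $\vartheta$ and $\theta_c$ gives both claims.

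*The fraction $\mathcal E$.* In the networks of Theorem 2, every link between two boxes has a connector at one end, so $\mathcal E=0$.

For the opposite behaviour we use an elementary substitution tree with two link types, of the kind studied in [10]. Start from a path with one link of each type, I and II. In each step:

- A link of type I is kept.
- A link of type II becomes a path of three links of type II.
- Every old link gives each of its ends a new leaf, attached by a link of the opposite type.

The box of a node consists of that node and its new neighbours, and the oldest node of a box is its hub. All old degrees double, so $k_B/k_{hub}=2^{-j}$. The link counts evolve by the matrix $\begin{pmatrix}1&2\\2&3\end{pmatrix}$, so both grow as $(2+\sqrt5)^t$.

Level-$j$ boxes have diameter less than $3^j$. Each type II link of $G_{t-j}$ becomes a path of $3^j$ links. Choosing a middle node on each path gives nodes at mutual distances at least $3^j-1$. The tree is therefore fractal, with $d_B=\ln(2+\sqrt5)/\ln3$. Yet every type I link of $G_{t-j}$ still joins two box hubs in $G_t$, so $\mathcal E\ge c$ at all scales.
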